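\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\baselineskip 15 pt

\title[A degree bound for automorphic equivalence]
{A degree bound for automorphic equivalence in free associative
algebras of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ and $v$ be nonconstant elements of the free associative algebra
$K\langle x,y\rangle$ over any field. We show that if some automorphism
maps $u$ to $v$, then so does an automorphism of degree at most
$\deg u\cdot\deg v$. Automorphic equivalence of $u$ and $v$ thus amounts
to the solvability of one explicit system of polynomial equations.
This gives a short proof of the theorem of Drensky and Yu that the problem
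is decidable over algebraically closed constructive fields, and of their
companion theorem on semiinvariants and stabilizers.

The original proof combines peak reduction with a lemma of Lane.
We use neither. The bound is read off from a basis of
$K\langle x,y\rangle$ which is compatible with the degrees in two
coordinate systems at once. The same argument applies to $K[x,y]$.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a field, with no restriction on the characteristic.
We write $K\langle x,y\rangle$ for the free associative algebra with $1$
on $x,y$, and $K[x,y]$ for the commutative polynomial algebra.
The automorphic equivalence problem for either algebra asks for an algorithm
which, given $u$ and $v$, tells whether some automorphism maps $u$ to $v$.
It was solved for ${\mathbb C}[x,y]$ by Wightwick \cite{W}.
For an algebraically closed constructive field $K$, it was solved
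for $K[x,y]$ by Makar-Limanov, Shpilrain, and Yu \cite{MSY}, and for
$K\langle x,y\rangle$ by Drensky and Yu \cite{DY}. Drensky and Yu also
showed how to decide whether $u$ is a semiinvariant of an automorphism
$\varphi\ne1$, that is, whether $\varphi u=\lambda u$ for some
$\lambda\in K^{\ast}$.

The common starting point is tameness. Every automorphism is a product of
affine and triangular ones, by Jung \cite{J} and van der Kulk \cite{K}
for $K[x,y]$, and by Czerniakiewicz \cite{Cz} and Makar-Limanov \cite{M}
for $K\langle x,y\rangle$. The solutions above use peak reduction:
the factors are applied to $u$ one at a time, and one proves that the
degrees first go down and then go up. In the free algebra this is derived
from a lemma of Lane \cite{L}, see Section 6.9 of the book by Cohn \cite{C}.
Drensky and Yu add a separate estimate for the degrees of the triangular
factors. They then run through the possible sequences of degrees and, for
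each sequence, build a system of equations step by step from both ends.
For ${\mathbb C}[x,y]$, Neumann and Wightwick \cite{NW} observed that any
explicit bound on the degree of the automorphism already gives an algorithm.
They deduced from peak reduction the bound $N^{4N+1}$, where
$N=\max(\deg u,\deg v)$, and remarked that it can be much improved.

In the present paper we prove the bound $\deg u\cdot\deg v$ directly
and deduce both theorems of Drensky and Yu. Apart from tameness, we quote
only the standard consistency test for polynomial equations.
The idea is the following. If $v=u(f,g)$ for an automorphism $(f,g)$, then
we know the degree of $v$ in the coordinates $x,y$ and in the coordinates
$f,g$. Up to affine changes, these pairs are the two ends of a chain
\[
z_0,z_1,\ldots,z_{n+1},\qquad z_{i+1}=z_{i-1}+p_i(z_i).
\]
From monomials in the whole chain we build one basis in which no
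cancellation of leading terms is possible at either end. The expansion of
$v$ in this basis then bounds the product of the degrees of the $p_i$.

The basis combines two known constructions. Monomials with bounded exponents
in a sequence of polynomials go back to the key polynomials of MacLane
\cite{Mac} and to the expansions of Abhyankar and Moh \cite{AM}.
Inserting commutators between the monomials $x^ay^b$ gives a familiar basis
of $K\langle x,y\rangle$, used in \cite[Lemma 3]{DY}. The exceptional role
of the subalgebra generated by $y$ and $[x,y]$ also appears in \cite{DY}.
Our contribution is the observation that the same basis serves both ends of
the chain, and the bound which follows from it.

The last section treats $K[x,y]$. There we also recover, for both algebras,
the description of the automorphisms with nontrivial semiinvariants due to
Lane and to Makar-Limanov, Shpilrain, and Yu.

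\section{Preliminaries}

Until Proposition \ref{test} the field $K$ is arbitrary.
Put $F=K\langle x,y\rangle$ and $c=[x,y]=xy-yx$, and let $S$ be the
subalgebra with $1$ generated by $y$ and $c$. The notation $\varphi=(f,g)$
means that $\varphi u=u(f,g)$ for all $u\in F$. Thus
\[
(f,g)(a,b)=(a(f,g),b(f,g)).
\]
For an automorphism $\varphi$, let $\|\varphi\|$ be the largest of the total
degrees of $\varphi x$, $\varphi y$, $\varphi^{-1}x$, $\varphi^{-1}y$.
Then $\|\varphi\psi\|\le\|\varphi\|\,\|\psi\|$.
An automorphism $(f,g)$ is \emph{affine} if $\deg f=\deg g=1$, and
\emph{triangular} if it equals $(\xi x+p(y),\zeta y+\zeta')$ with
$\xi,\zeta\in K^{\ast}$, $\zeta'\in K$, $p\in K[y]$. We set
\[
\tau=(y,x),\qquad \varepsilon_p=(x+p(y),y),\qquad
\eta_p=\varepsilon_p\tau=(y,x+p(y)).
\]
Each $\varepsilon_p$ fixes $y$ and $c$, and therefore fixes $S$ pointwise.

The theorem of Czerniakiewicz \cite{Cz} and Makar-Limanov \cite{M} states
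that, over any field, the affine and triangular automorphisms generate
$\operatorname{Aut}F$. These generators multiply $c$ by nonzero scalars,
hence so does every automorphism. We need the following standard
reformulation of tameness (compare \cite{C}, \cite{FM}), but no uniqueness
statement.

\begin{lemma}\label{form}
Every automorphism of $F$ can be written as
\begin{equation}\label{factorization}
\varphi=\alpha\,\eta_{p_1}\cdots\eta_{p_n}\,\beta,\qquad n\ge0,\qquad
k_i=\deg p_i\ge2,
\end{equation}
with $\alpha$ and $\beta$ affine.
\end{lemma}

\begin{proof}
By Gaussian elimination, an affine automorphism is either triangular or
equal to $\rho\tau\rho'$ with $\rho,\rho'$ triangular. So
$\varphi=\rho_0\tau\rho_1\cdots\tau\rho_m$ with all $\rho_i$ triangular.
Take $m$ minimal. Then $\rho_i$ is not affine for $0<i<m$, since otherwise
$\tau\rho_i\tau$ would be affine and could be written with at most one
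$\tau$.

Call the automorphisms $(\xi x+\xi',\zeta y+\zeta')$ diagonal.
Every triangular automorphism equals $\varepsilon_q\delta$ with $\delta$
diagonal, and $\delta\tau=\tau\delta'$ with $\delta'$ diagonal.
Going from left to right, we merge each $\delta'$ with the next triangular
factor. This does not change whether that factor is affine. We arrive at
$\varphi=\eta_{q_0}\cdots\eta_{q_m}\tau\delta$, where $\delta$ is diagonal
and $\deg q_i\ge2$ for $0<i<m$. The affine factors at the two ends form
$\alpha$ and $\beta$.
\end{proof}

Let $(s,t)$ be an automorphism, so that $s$ and $t$ freely generate $F$.
The \emph{$(s,t)$-degree} of an element is its total degree as a polynomial
in $s,t$. We order the words in $s,t$ by length, and words of equal length
lexicographically with $s<t$. The \emph{leading word} of a nonzero element
is the largest word appearing in it. The leading word of a product is the
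product of the leading words.

\begin{lemma}\label{basis}
Let $M$ be a family of elements of $F$ whose leading words are the words
$s^at^b$, $a,b\ge0$, each taken exactly once. Then the products
\begin{equation}\label{products}
m_0\,c\,m_1\,c\cdots c\,m_r,\qquad r\ge0,\quad m_0,\ldots,m_r\in M,
\end{equation}
form a basis of $F$. The $(s,t)$-degree of a nonzero element is the largest
$(s,t)$-degree of the products in its expansion.
\end{lemma}

\begin{proof}
Since $c$ is a nonzero multiple of $[s,t]$, its leading word is $ts$.
Two occurrences of $ts$ in a word cannot overlap, and the words with no
occurrence are the $s^at^b$. Hence every word has a unique factorization
\[
s^{a_0}t^{b_0}\,(ts)\,s^{a_1}t^{b_1}\,(ts)\cdots(ts)\,s^{a_r}t^{b_r},
\]
and so is the leading word of exactly one product (\ref{products}).
Induction on the leading word shows that the products span $F$.
In a nontrivial linear combination of them the largest leading word cannot
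cancel. This gives linear independence and the claim about degrees.
\end{proof}

A factorization (\ref{factorization}) defines a chain $z_0,\ldots,z_{n+1}$
in $F$ by
\begin{equation}\label{chain}
(z_0,z_1)=\alpha,\qquad z_{i+1}=z_{i-1}+p_i(z_i),\quad i=1,\ldots,n.
\end{equation}
By the composition rule, $(z_i,z_{i+1})=\alpha\eta_{p_1}\cdots\eta_{p_i}$.
The next lemma is the key step. Empty products are equal to $1$.

\begin{lemma}\label{two ends}
The family $M$ of monomials
\[
z_0^{a_0}z_1^{a_1}\cdots z_{n+1}^{a_{n+1}},\qquad
a_0,a_{n+1}\ge0,\qquad 0\le a_i<k_i\quad(1\le i\le n),
\]
satisfies the hypothesis of Lemma \ref{basis} both for $(s,t)=(z_0,z_1)$
and for $(s,t)=(z_n,z_{n+1})$. For $0\le i\le n+1$, the $(s,t)$-degree of
$z_i$ is $k_1\cdots k_{i-1}$ in the first case and $k_{i+1}\cdots k_n$ in
the second.
\end{lemma}

\begin{proof}
Let $(s,t)=(z_0,z_1)$. By induction, the leading word of $z_i$ is
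$t^{k_1\cdots k_{i-1}}$ for $i\ge1$. Indeed, as $k_i\ge2$, the summand
$p_i(z_i)$ in (\ref{chain}) has larger degree than $z_{i-1}$.
Hence the leading word of $z_0^{a_0}\cdots z_{n+1}^{a_{n+1}}$ is
\[
s^{a_0}t^b,\qquad b=a_1+a_2k_1+a_3k_1k_2+\cdots+a_{n+1}k_1\cdots k_n.
\]
Successive division with remainder by $k_1,\ldots,k_n$ shows that every
$b\ge0$ arises from exactly one admissible choice of $a_1,\ldots,a_{n+1}$.

Let $(s,t)=(z_n,z_{n+1})$, and read (\ref{chain}) backwards as
$z_{i-1}=z_{i+1}-p_i(z_i)$. In the same way, the leading word of $z_i$ is
$s^{k_{i+1}\cdots k_n}$ for $i\le n$. The same monomial now has the leading
word
\[
s^at^{a_{n+1}},\qquad a=a_n+a_{n-1}k_n+\cdots+a_0k_1\cdots k_n,
\]
and every $a\ge0$ arises from exactly one admissible choice of
$a_n,\ldots,a_0$.
\end{proof}

\begin{proposition}\label{alternatives}
Let $u,v\in F\setminus K$ have degrees $d$ and $e$, respectively, and let
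$\varphi u=v$ for an automorphism $\varphi$. Then at least one of the
following holds:

{\rm (i)} $v\in K[c]$;

{\rm (ii)} $\|\varphi\|\le de$;

{\rm (iii)} $\varphi=\theta\varepsilon_p\theta'$, where $p\in K[y]$ and
$\theta,\theta'$ are automorphisms such that $\|\theta\|\le e$,
$\|\theta'\|\le d$, and $\theta'u=\theta^{-1}v\in S$.
\end{proposition}

\begin{proof}
Take any factorization (\ref{factorization}) of $\varphi$. The
$(z_0,z_1)$-degree of $v$ is $\deg(\alpha^{-1}v)=e$. Since
$(z_n,z_{n+1})=\varphi\beta^{-1}$, the $(z_n,z_{n+1})$-degree of $v$ is
$\deg(\beta u)=d$. Expand $v$ in the basis (\ref{products}), with $M$ as in
Lemma \ref{two ends}. Say that $z_i$ \emph{occurs} if it has a positive
exponent in some product with nonzero coefficient.
By Lemmas \ref{basis} and \ref{two ends}, if $z_i$ occurs, then
\begin{equation}\label{inequalities}
k_1\cdots k_{i-1}\le e\qquad\text{and}\qquad k_{i+1}\cdots k_n\le d.
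\end{equation}

If no $z_i$ occurs, we have (i). Otherwise let $i$ and $j$ be the smallest
and the largest index that occur. If every $l\in\{1,\ldots,n\}$ satisfies
$l<j$ or $l>i$, then
\[
\|\varphi\|\le k_1\cdots k_n\le(k_1\cdots k_{j-1})(k_{i+1}\cdots k_n)\le ed,
\]
which is (ii). In the remaining case $i=j\in\{1,\ldots,n\}$, so $v$ lies in
the subalgebra generated by $z_i$ and $c$. Put
\[
\theta=\alpha\eta_{p_1}\cdots\eta_{p_{i-1}}=(z_{i-1},z_i),\qquad
\theta'=\tau\eta_{p_{i+1}}\cdots\eta_{p_n}\beta.
\]
Then $\varphi=\theta\varepsilon_{p_i}\theta'$ and $\theta^{-1}v\in S$.
Hence $\theta'u=\varepsilon_{p_i}^{-1}\theta^{-1}v=\theta^{-1}v$, and
(\ref{inequalities}) gives the bounds in (iii).
\end{proof}

\begin{corollary}\label{bound}
Let $u,v\in F\setminus K$ and let $\varphi u=v$ for an automorphism
$\varphi$. Then $\psi u=v$ for an automorphism $\psi$ with
\[
\|\psi\|\le\deg u\cdot\deg v.
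\]
If $\varphi\ne1$, then one can choose $\psi\ne1$.
\end{corollary}

\begin{proof}
In case (i) we have $u=\varphi^{-1}v\in K[c]$, and we take
$\psi=(\omega x,y)$, where $\varphi c=\omega c$. In case (ii) we take
$\psi=\varphi$, and in case (iii) we take $\psi=\theta\theta'$.

The last claim needs a proof only when $u=v$. The affine automorphism
$\sigma=(x+y,y)\ne1$ fixes $S$ pointwise. So in the three cases we may take
$\psi=\sigma$, $\psi=\varphi$, and $\psi=\theta\sigma\theta^{-1}$,
respectively.
\end{proof}

Our only computational tool is the following classical fact, see for
example \cite[Chapter 2]{AL}. By the Nullstellensatz, it comes down to
testing with a Gr\"obner basis whether the equations generate the unit ideal.

\begin{proposition}\label{test}
Over an algebraically closed constructive field $K$, one can decide whether
a given finite system of polynomial equations in commuting unknowns has a
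solution in $K$.
\end{proposition}

\section{The main results}

We now obtain Theorems 6 and 7 of Drensky and Yu \cite{DY}.

\begin{theorem}\label{equivalence}
Suppose that the field $K$ is algebraically closed and constructive.
Given $u,v\in K\langle x,y\rangle$, one can decide whether some automorphism
maps $u$ to $v$. When the answer is yes, the coefficients of such an
automorphism $(f,g)$ are given by any solution of an explicit system of
algebraic equations.
\end{theorem}

\begin{proof}
If $u$ or $v$ is constant, the answer is yes exactly when $u=v$, and then
the identity will do. Otherwise let $f,g,f',g'$ be linear combinations, with
unknown coefficients, of all words in $x,y$ of length at most
$N=\deg u\cdot\deg v$. Comparing the coefficients of the words in
\begin{gather}
f'(f,g)=x,\quad g'(f,g)=y,\quad f(f',g')=x,\quad g(f',g')=y,\label{inverse}\\
u(f,g)=v,\label{image}
\end{gather}
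we get a finite system of polynomial equations. Its solutions are the
automorphisms $\psi=(f,g)$ with $\|\psi\|\le N$ and $\psi u=v$, together
with their inverses $(f',g')$. By Corollary \ref{bound}, the system has a
solution if and only if some automorphism maps $u$ to $v$.
Proposition \ref{test} completes the proof.
\end{proof}

\begin{theorem}\label{semiinvariant}
Suppose that the field $K$ is algebraically closed and constructive.
Given $u\in K\langle x,y\rangle$, one can decide whether $u$ is a
semiinvariant of some automorphism other than $1$, and whether $u$ is fixed
by some automorphism other than $1$. When the answer is yes, such an
automorphism is given by any solution of an explicit system of algebraic
equations.
\end{theorem}

\begin{proof}
All automorphisms fix the constants, so let $u\notin K$ and $N=(\deg u)^2$.
Keep the equations (\ref{inverse}) and replace (\ref{image}) with
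\[
u(f,g)=\lambda u,\qquad \sum_j\mu_jh_j=1.
\]
Here the $h_j$ are the coefficients of $f-x$ and $g-y$, and $\lambda$ and
the $\mu_j$ are new unknowns. The last equation can be solved for the
$\mu_j$ exactly when $(f,g)\ne1$. Every solution has $\lambda\ne0$, because
automorphisms are injective. By Corollary \ref{bound} with $v=\lambda u$,
the system has a solution if and only if $u$ is a semiinvariant of an
automorphism other than $1$. For the second question we add the equation
$\lambda=1$. In both cases we apply Proposition \ref{test}.
\end{proof}

\begin{remark}
Proposition \ref{alternatives} also describes \emph{all} automorphisms
$\varphi$ with $\varphi u=v$. If $v\in K[c]$, then $u$ must lie in $K[c]$,
and the condition involves only the scalar $\omega$ with
$\varphi c=\omega c$. Otherwise they are the solutions of (\ref{inverse}),
(\ref{image}), together with the automorphisms $\theta\varepsilon_p\theta'$,
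where $p$ is arbitrary and $\theta,\theta'$ satisfy the conditions in (iii).
These conditions again form a finite algebraic system, since membership in
$S$ is a linear condition on elements of bounded degree.
\end{remark}

\begin{remark}
Suppose that $\varphi x$ and $\varphi y$ have no constant terms. Subtracting
from each $z_i$ its constant term gives a factorization
(\ref{factorization}) with $\alpha,\beta$ linear and all $p_i(0)=0$.
The automorphisms $\psi$ in Corollary \ref{bound} then have no constant
terms either. So both theorems hold for the free algebra without $1$.
\end{remark}

\section{Applications to the commutative case}

Over any field, the affine and triangular automorphisms generate
$\operatorname{Aut}K[x,y]$ by \cite{J} and \cite{K}, so Lemma \ref{form}
holds for $K[x,y]$. Now $c=0$, $K[c]=K$ and $S=K[y]$. The $s^at^b$ are all
the monomials, so the basis in Lemma \ref{basis} is $M$ itself. With these
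changes the proofs above give Corollary \ref{bound} and Theorems
\ref{equivalence} and \ref{semiinvariant} for $K[x,y]$.

The next result is due to Lane \cite{L} for $K\langle x,y\rangle$ and
${\mathbb C}[x,y]$, and to Makar-Limanov, Shpilrain, and Yu \cite{MSY} for
$K[x,y]$. In \cite{DY} it is an ingredient of the proof of Theorem
\ref{semiinvariant}. We have not used it, and it too follows from
(\ref{inequalities}).

\begin{theorem}
Let $K$ be any field. An automorphism $\varphi$ of $K\langle x,y\rangle$ or
of $K[x,y]$ which has a semiinvariant $u\notin K[c]$ is conjugate to a
linear or a triangular automorphism.
\end{theorem}

\begin{proof}
The hypothesis is preserved by conjugation. So we may assume that
$\varphi=\rho_0\tau\rho_1\cdots\tau\rho_m$ with triangular $\rho_i$, and
that no conjugate of $\varphi$ has such an expression with smaller $m$.
If $m=0$, we are done. Otherwise we conjugate by $\rho_m$ and rename the
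factors to get $\varphi=\rho_1\tau\cdots\rho_m\tau$.

Suppose that no $\rho_i$ is affine. Moving diagonal factors to the right as
in Lemma \ref{form}, we obtain for each $r\ge1$ a factorization
(\ref{factorization}) of $\varphi^r$ with $n=mr$. The element $v=\varphi^ru$
is a nonzero multiple of $u$, so some $z_i$ occurs in it. Then
(\ref{inequalities}) gives $2^{mr-1}\le(\deg u)^2$ for all $r$, which is
impossible.

Hence some $\rho_i$ is affine. If $m\ge2$, we may assume after a cyclic
shift that $i\ge2$, and rewriting $\tau\rho_i\tau$ lowers $m$. Therefore
$m=1$ and $\varphi$ is affine. If $1$ is not an eigenvalue of its linear
part, then $\varphi$ has a fixed point in $K^2$ and is conjugate by a
translation to a linear automorphism. Otherwise the linear part has an
eigenvector in $Kx+Ky$. Taking it as the second coordinate makes $\varphi$
triangular.
\end{proof}

\end{document}
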